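\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}{Example}
\newcommand{\cost}{\mathbf{sc}}
\newcommand{\PP}{\mathbb{P}}

\title{The Exact Expected Distortion of Elections with Abstention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghodsi, Latifian and Seddighin studied majority elections between two candidates in a metric space, where a voter with relative preference intensity $t$ votes with probability $t^\beta$, for $\beta\in[0,1]$. They bounded the expected distortion of sufficiently large elections by $(1+2\alpha)D^*_\beta$, where $D^*_\beta$ is the worst distortion of the candidate with more expected votes. For $\beta=1$ they conjectured that no election has expected distortion above $2$.

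We prove the optimal bound $D^*_\beta$ for every election with at least two voters. The worst case over all elections is exactly $\max\{D^*_\beta,1+\beta\}$, which proves the conjecture. More generally, however turnout depends on intensity, the worst case is approached either by a single voter or by electorates growing to infinity.
\end{abstract}

\section{Introduction}

In spatial voting, voters and candidates are points of a metric space, and a candidate is judged by its total distance to the voters. Distortion compares this total for the winner with the smallest total available. Majority rule between two candidates has distortion $3$ \cite{abp}. In the worst case, a slight and almost indifferent majority defeats a minority that cares a great deal.

Almost indifferent voters, however, tend to stay home. Ghodsi, Latifian and Seddighin \cite{gls} showed that this can reduce the distortion of large elections to about $1.522$. Random turnout also has a price, because the candidate who leads in expectation may lose by chance. A lone voter who is very close to one candidate occasionally abstains, and the resulting coin toss can raise the expected distortion to almost $2$ \cite{gls}. This leads to the following question.
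\begin{quote}
How large must an election be before the randomness of turnout stops increasing the worst-case distortion?
\end{quote}
We show that the answer is two voters.

\subsection{Abstention}
Spatial theories of turnout distinguish indifference, where the candidates are about equally far from a voter, from alienation, where both are far. Kirchg\"assner \cite{kir} accounts for both through one quantity: the difference of the two distances divided by their sum. We call it the \emph{intensity} $t$ of the voter. In \cite{gls} a voter participates with probability $t^\beta$, and $\beta=1$ is Kirchg\"assner's model. We allow any participation probability $f(t)$ with $f(1)=1$. Neither continuity nor monotonicity is assumed.

\subsection{Our Work}
The bound on expected distortion in \cite[Theorem 4.1]{gls} is as follows. For $\beta\in[0,1]$ and $\alpha>0$, if each candidate receives at least
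\[
\frac{(\alpha+1)^3}{\alpha^2(\alpha-\sqrt{\alpha+1})^2}
\]
votes in expectation, then the expected distortion is at most $(1+2\alpha)D^*_\beta$. Our main result, Theorem~\ref{main}, strengthens this in three ways.
\begin{itemize}
\item The factor $1+2\alpha$ disappears, and two voters suffice. Both the bound and the number of voters are best possible. For $\beta=1$, the guarantee of about $1.83$ with $148$ expected votes per candidate, computed in \cite{gls}, becomes $D^*_1\approx1.522$ for all elections with at least two voters.
\item The worst expected distortion over all elections is $\max\{D^*_\beta,1+\beta\}$. It equals $D^*_\beta$ for $\beta\le\beta_0\approx0.486$ and $1+\beta$ for all $\beta\ge\beta_0$, including $\beta>1$. The case $\beta=1$ is the conjecture of \cite{gls}.
\item For every $f$, the worst expected distortion is the larger of the one-voter value and the expected-winner value $D^*_f$. The bound $D^*_f$ holds as soon as the worse candidate has two supporters.
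\end{itemize}
All results hold in arbitrary metric spaces. We also make progress on the closed form for $D^*_\beta$ requested in \cite{gls}. We give one for $1/3\le\beta\le4/5$, and an explicit equation in one variable for every $\beta>0$.

\subsection{Related Work}
Distortion is due to Procaccia and Rosenschein \cite{pr}, and its metric version to Anshelevich, Bhardwaj and Postl \cite{abp}. Caragiannis and Procaccia \cite{cp} studied voters who randomize their ballots according to their utilities.

The closest work is \cite{gls}. From it we take the model, the two families of worst-case examples, and the idea of simplifying an election by displacing voters. Our Theorem~\ref{dual} is a dual form, for general $f$, of its theorem that two voter locations suffice for the expected winner.

Abramowitz, Anshelevich and Zhu \cite{aaz} showed that $\sqrt2$ is the optimal deterministic distortion for two candidates when exact preference strengths are known. They analyze weighted majority rules by adding one inequality per voter, as we do in Section~\ref{EW}, and the bound $D\ge\sqrt2$ in Observation~\ref{obs} is a form of their lower bound. Goyal and Sarmasarkar \cite{gs} study voters who report random rankings. They use Lagrange multipliers for expected vote counts and concentration inequalities for finite electorates.

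In both \cite{gls} and \cite{gs}, the passage from expected counts to actual outcomes leaves an error term. Our contribution is to make this passage without loss in the abstention model.

\section{Preliminaries}

An election $\xi$ consists of $n\ge1$ voters and two distinct candidates $\ell,r$ in a metric space, scaled so that $d(\ell,r)=1$. We write $d_{v,a}$ for the distance from voter $v$ to candidate $a$. The social cost of $a$ is $\cost(a)=\sum_v d_{v,a}$, and a candidate of least social cost is \emph{optimal}. The candidate with more votes wins. A fair coin breaks ties, including the tie in which nobody votes. In examples on the line, $\ell$ is at $0$ and $r$ is at $1$.

\subsection{Voting Behavior of Individuals}
For a voter $v$, let
\[
u_v=d_{v,\ell}+d_{v,r},\qquad t_v=|d_{v,\ell}-d_{v,r}|/u_v .
\]
Her distances to the candidates are $u_v(1\pm t_v)/2$, and the triangle inequality gives
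\begin{equation}\label{tri}
u_v\ge1,\qquad u_vt_v\le1 .
\end{equation}
A \emph{participation function} is a map $f:[0,1]\to[0,1]$ with $f(0)=0$ and $f(1)=1$. Independently of the others, $v$ votes for her nearer candidate with probability $f(t_v)$ and otherwise abstains. Without the condition $f(1)=1$, one voter located at a candidate would make the expected distortion infinite. For $\beta\ge0$, let $f_\beta(t)=t^\beta$ for $t>0$. We abbreviate the subscript $f_\beta$ to $\beta$.

\subsection{Expected Winner and Expected Distortion}
Let $\#a$ be the expected number of votes for $a$. An \emph{expected winner} is a candidate maximizing $\#a$. The distortion of $a$ is $\cost(a)$ divided by the optimal social cost. (If the optimal cost is zero, the optimal candidate surely wins, and we give it distortion $1$.) We use the following notation:
\begin{itemize}
\item $D^*_f$ is the supremum, over all elections, of the distortion of an expected winner;
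\item $\bar D_f(\xi)$ is the expected distortion of the actual winner of $\xi$;
\item $\bar D^*_f=\sup_\xi\bar D_f(\xi)$;
\item $S_f$ is the supremum of $\bar D_f(\xi)$ over elections with one voter.
\end{itemize}
With one voter of intensity $t<1$, the worse candidate has distortion $(1+t)/(1-t)$ and wins with probability $(1-f(t))/2$. Hence
\begin{equation}\label{single}
S_f=1+\sup_{0<t<1}\frac{t\,(1-f(t))}{1-t}.
\end{equation}

\section{Distortion of the Expected Winner}\label{EW}

We first describe $D^*_f$ by inequalities that concern one voter at a time. Given $D>1$, we always write
\[
A=\frac{D+1}{2},\qquad B=\frac{D-1}{2},\qquad\text{so that } A=1+B .
\]

\begin{definition}
A pair $(D,\kappa)$ with $D>1$ and $\kappa>0$ is a \emph{certificate} for $f$ if
\begin{equation}\label{cert}
A-\frac Bt\ \le\ \kappa f(t)\ \le\ B+At\qquad\text{for all }t\in(0,1].
\end{equation}
\end{definition}
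The right inequality also holds at $t=0$.

\begin{theorem}\label{dual}
$D^*_f$ is the least $D$ that has a certificate, and is infinite if there is none. For every $1<D<D^*_f$, there are $n$-voter elections $\xi_n$ on the line with $\liminf_n\bar D_f(\xi_n)\ge D$.
\end{theorem}

We use the following facts throughout.

\begin{observation}\label{obs}
If $(D,\kappa)$ is a certificate, then $1\le\kappa\le D$ and $D\ge\sqrt2$. Moreover, $(D',\kappa)$ is a certificate for every $D'\ge D$.
\end{observation}
\begin{proof}
Taking $t=1$ gives $1\le\kappa\le D$. At $t=\sqrt2-1$, the inequality $A-B/t\le B+At$ reads $1\le\sqrt2D-1$. Finally, $A-B/t=1-B(1-t)/t$ is nonincreasing in $D$, while $B+At$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
By Observation~\ref{obs}, the certificates with $D\le D_0$ form a compact set for each $D_0$. So a least $D$ exists if any certificate does. For every voter,
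\begin{equation}\label{onevoter}
d_{v,\ell}-D\,d_{v,r}=
\begin{cases}
u_vt_v\,(A-B/t_v)&\text{if } d_{v,r}<d_{v,\ell},\\
-u_v\,(B+At_v)&\text{otherwise.}
\end{cases}
\end{equation}
Given a certificate, \eqref{tri} and \eqref{cert} bound these expressions by $\kappa f(t_v)$ and $-\kappa f(t_v)$, respectively. Summing gives $\cost(\ell)-D\cost(r)\le\kappa(\#r-\#\ell)$. The same holds with the candidates exchanged, so $D^*_f\le D$.

Now suppose that $D>1$ has no certificate. The number $\kappa=\inf\{(B+As)/f(s):f(s)>0\}$ is positive and satisfies all the right inequalities in \eqref{cert}. It therefore violates the left one at some $t$. Thus there are $s$ and $\theta>0$ with
\[
\frac{f(t)}{f(s)}<\theta<\frac{A-B/t}{B+As}.
\]
Put $k$ voters at $(1-s)/2$ and $m$ voters at $(1+t)/(2t)$, where $k+m=n$ and $k/m\to\theta$. Their intensities are $s$ and $t$. For large $n$, \eqref{onevoter} gives
\[
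\cost(\ell)-D\cost(r)=m(A-B/t)-k(B+As)>0 .
\]
The expected lead $kf(s)-mf(t)$ of $\ell$ is positive and grows linearly in $n$, and the lead has variance at most $n$. So $\ell$ is the expected winner, and by Chebyshev's inequality it wins with probability tending to $1$. Both remaining claims follow.
\end{proof}

\subsection{The Value of $D^*_\beta$}
For $\beta=0$, \eqref{cert} says $1\le\kappa\le B$, which recovers $D^*_0=3$. For $\beta>0$ and $\rho>1$, differentiation gives
\begin{align*}
U(\rho)&:=\max_{0<t\le1}\frac{\rho-1/t}{t^\beta}=
\begin{cases}\rho-1&\text{if }\beta\rho<1+\beta,\\
\beta^\beta\rho^{1+\beta}/(1+\beta)^{1+\beta}&\text{otherwise,}\end{cases}\\
L(\rho)&:=\min_{0<s\le1}\frac{1+\rho s}{s^\beta}=
\begin{cases}\rho+1&\text{if }(1-\beta)\rho<\beta,\\
\rho^\beta/\bigl(\beta^\beta(1-\beta)^{1-\beta}\bigr)&\text{otherwise.}\end{cases}
\end{align*}

\begin{corollary}\label{closed}
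For $\beta>0$ we have $D^*_\beta=(\rho_\beta+1)/(\rho_\beta-1)$, where $\rho_\beta$ is the unique solution of $U(\rho)=L(\rho)$. For $1/3\le\beta\le4/5$,
\begin{equation}\label{rho}
\rho_\beta=\frac{(1+\beta)^{1+\beta}}{\beta^{2\beta}(1-\beta)^{1-\beta}} .
\end{equation}
\end{corollary}
\begin{proof}
Dividing \eqref{cert} by $B$ shows that $D$ has a certificate exactly when $U(\rho)\le L(\rho)$ for $\rho=A/B$. Every ratio $(\rho-1/t)/(1+\rho s)$ is strictly increasing in $\rho$, and hence so is $U/L$. This quotient is continuous and runs from $0$ to $\infty$, which proves the first claim.

Equating the second branches of $U$ and $L$ gives the right side of \eqref{rho}. Its logarithmic derivative is $\ln((1-\beta^2)/\beta^2)$, so it increases up to $\beta=1/\sqrt2$ and then decreases. It equals $4$ at $\beta=1/3$ and tends to $4$ as $\beta\to1$. On $[1/3,4/5]$ it is therefore at least $4\ge\max\{(1+\beta)/\beta,\ \beta/(1-\beta)\}$, so the second branches do apply.
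\end{proof}

For $\beta=1$ the equation is $\rho^2/4=\rho+1$, which recovers $D^*_1=(3+2\sqrt2)/(1+2\sqrt2)$ from \cite{gls}. Formula \eqref{rho} gives $D^*_{1/\sqrt2}=\sqrt2$, which identifies the minimum observed numerically there.

\section{Expected Distortion}\label{ED}

From now on $r$ is optimal. A \emph{dissenter} is a voter with $d_{v,\ell}\le d_{v,r}$.

\begin{theorem}\label{main}
Let $f$ be a participation function and $\xi$ an election in any metric space.
\begin{enumerate}
\item[(a)] If $\xi$ has at least two dissenters, then $\bar D_f(\xi)\le D^*_f$.
\item[(b)] If $f(t)\ge t$ for all $t$ and $\xi$ has at least two voters, then $\bar D_f(\xi)\le D^*_f$.
\item[(c)] $\bar D^*_f=\max\{D^*_f,S_f\}$.
\end{enumerate}
\end{theorem}

The elections constructed for Theorem~\ref{dual} show that the bounds in (a) and (b) are tight.

The idea of the proof is that the distortion of $\ell$ can exceed $D^*_f$ only in proportion to the expected lead of $r$. We show that this lead lowers the winning probability of $\ell$ enough to cancel the excess. To control the variance of the lead, we first make the supporters of $r$ identical.

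Fix a certificate $(D,\kappa)$ and let $h=1/\kappa\in(0,1]$. For lists of probabilities $p=(p_i)$ and $q=(q_j)$, define
\[
W(p;q)=\PP(X>Y)+\tfrac12\PP(X=Y),
\]
where $X$ and $Y$ are sums of mutually independent Bernoulli variables with means $p_i$ and $q_j$, respectively. The function $W$ is affine and nonincreasing in each $q_j$. We write $W_m(p)$ when $q$ consists of $m$ copies of $h$.

We need four lemmas. The first is proved in Section~\ref{GM}, and the others in Sections~\ref{VD}--\ref{FD}.

\begin{lemma}\label{reduce}
Suppose that $\bar D_f(\xi)>D$. Let $s_1,\dots,s_k$ be the intensities of the dissenters, and let $p_i=f(s_i)$. Then there are $m\ge1$ and $t_1,\dots,t_m\in(0,1]$ such that, with $q_j=f(t_j)$ and $x_j=B(1-t_j)/t_j$, we have $x_j<1$ for all $j$ and
\begin{equation}\label{bad}
W(p;q)\Bigl(m-\sum_i s_i\Bigr)>B\sum_i(1+s_i)+\sum_jx_j .
\end{equation}
\end{lemma}

In this notation, the certificate gives
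\begin{equation}\label{pq}
p_i\le h(B+As_i),\qquad q_j\ge h(1-x_j).
\end{equation}

\begin{lemma}\label{displace}
In the situation of Lemma~\ref{reduce}, some $m'\in\{0,\dots,m\}$ satisfies
\begin{equation}\label{bad2}
W_{m'}(p)\Bigl(m'-\sum_i s_i\Bigr)>B\sum_i(1+s_i)+(m-m')\bigl(1-W_{m'}(p)\bigr).
\end{equation}
\end{lemma}

\begin{lemma}\label{key}
Let $s_i,p_i\in[0,1]$ satisfy $p_i\le h(B+As_i)$ for $1\le i\le k$. If $k\ge2$ and $m\ge0$, or if $k=1$ and $m\ge2$, then
\[
W_m(p)\Bigl(m-\sum_i s_i\Bigr)\le B\sum_i(1+s_i).
\]
\end{lemma}

\begin{lemma}\label{unan}
If $f(t)\ge t$ for all $t$, and $\xi$ has at least two voters and no dissenter, then $\bar D_f(\xi)\le4/3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound in (c) follows from Theorem~\ref{dual} and the definition of $S_f$. For the upper bounds, take $D=D^*_f$ in (a) and (b), and $D=\max\{D^*_f,S_f\}$ in (c). We may assume that $D$ is finite, so it has a certificate. Suppose that $\bar D_f(\xi)>D$, and apply Lemmas~\ref{reduce} and~\ref{displace}. In (c), equation \eqref{single} also gives
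\begin{equation}\label{extra}
1-q_j\le2x_j\qquad\text{for all }j .
\end{equation}

\textbf{Case I} ($k\ge2$). Inequality \eqref{bad2} contradicts Lemma~\ref{key}. This proves (a).

\textbf{Case II} ($k=0$). In (b), Lemma~\ref{unan} contradicts $D\ge\sqrt2$. In (c), \eqref{extra} gives $W(p;q)=\frac12\prod_j(1-q_j)\le\min_jx_j$, which contradicts \eqref{bad}.

\textbf{Case III} ($k=1$). Write $s,p$ for $s_1,p_1$. In \eqref{bad2}, $m'=0$ would make the left side nonpositive, and Lemma~\ref{key} excludes $m'\ge2$. So $m'=1$, and $W_1(p)=(p+1-h)/2$.

If $m\ge2$, then \eqref{bad2} forces $W_1(p)>1/2$, that is, $p>h$. By \eqref{pq} we get $B+As>1$, or equivalently $1-s<B(1+s)$. This contradicts \eqref{bad2}.

Hence $m=1$. With $a=1-q_1$, inequality \eqref{bad} reads $(p+a)(1-s)>2B(1+s)+2x_1$. Since $p\le B+As$ and $B\ge(\sqrt2-1)/2$,
\[
a-2x_1>2B(1+s)-(B+As)(1-s)=As^2-(1-2B)s+B\ge\frac{8B-1}{4(1+B)}>0.13 .
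\]
In (c) this contradicts \eqref{extra}. In (b) we have $0<t_1\le1-a$, so $2x_1\ge0.41\,a/(1-a)$. Then
\[
a-2x_1\le1.41-\Bigl((1-a)+\frac{0.41}{1-a}\Bigr)\le1.41-2\sqrt{0.41}<0.13,
\]
which is again a contradiction.
\end{proof}

\subsection{The Exact Value of $\bar D^*_\beta$}

\begin{corollary}\label{beta}
For $\beta\in[0,1]$, every election with at least two voters has $\bar D_\beta(\xi)\le D^*_\beta$. For every $\beta\ge0$,
\[
\bar D^*_\beta=\max\{D^*_\beta,1+\beta\}=
\begin{cases}D^*_\beta&\text{if }\beta\le\beta_0,\\ 1+\beta&\text{if }\beta\ge\beta_0,\end{cases}
\]
where $\beta_0\approx0.486$ is the unique point of $[1/3,2/3]$ at which \eqref{rho} equals $1+2/\beta$. In particular, $\bar D^*_1=2$.
\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{main}(b). Since $\ln t\ge-(1-t)/t$, we have
\[
t^\beta\ge e^{-\beta(1-t)/t}\ge1-\beta(1-t)/t .
\]
So \eqref{single} gives $S_\beta\le1+\beta$, and letting $t\to1$ gives equality. By Theorem~\ref{main}(c), it remains to compare $D^*_\beta$ with $1+\beta$.

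For $\beta\le1/3$ we have $D^*_\beta\ge\sqrt2>1+\beta$. For $\beta\ge2/3$ we claim that $(1+\beta,3/2)$ is a certificate, so that $D^*_\beta\le1+\beta$. Indeed, the AM--GM inequality gives
\[
B+At\ge\tfrac13+\tfrac23t+\tfrac23t\ge4^{1/3}t^{2/3}\ge\tfrac32t^\beta .
\]
Also $A-B/t=1-x$ with $x=\beta(1-t)/(2t)$, and $1-x\le\frac12e^{1-2x}\le\frac32t^\beta$. Finally, $D^*_\beta$ is continuous and strictly decreasing on $[1/3,2/3]$ by the proof of Corollary~\ref{closed}, so it meets $1+\beta$ there exactly once.
\end{proof}

Since $D^*_1<2$, two voters are necessary in Theorem~\ref{main}(b). In the next two examples $D=\sqrt2$. Then $AB=1/4$, so $At+B/t\ge1$. Hence $g(t)=\min\{1,B+At\}$ lies between $A-B/t$ and $B+At$.

\begin{example}[The other hypotheses are needed]
Let $f(t)=g(t)/\sqrt2$ for $0<t<1$. The certificate $(\sqrt2,\sqrt2)$ shows that $D^*_f=\sqrt2$. Place one voter just left of $1/2$ and one just right of $1$. In the limit, $\ell$ has distortion $3$ and wins with probability $\frac34(1-1/\sqrt2)$, so the expected distortion exceeds $1.439>\sqrt2$. Thus one dissenter does not suffice in (a), and the condition on $f$ cannot be dropped from (b).
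\end{example}

\begin{example}[An optimal participation function]
Let $f(t)=g(t)$ for $t>0$. Then $(\sqrt2,1)$ is a certificate, and $1-f(t)\le B(1-t)/t$ gives $S_f\le1+B<\sqrt2$. So $\bar D^*_f=\sqrt2$. By Observation~\ref{obs} and Theorem~\ref{dual}, no participation function does better.
\end{example}

\subsection{Valid Displacements}\label{VD}
Here a displacement changes the parameters of one supporter of $r$. It is valid if it preserves \eqref{bad}. The new parameters need not come from $f$.

\begin{proof}[Proof of Lemma~\ref{displace}]
Inequality \eqref{bad} implies $m>\sum_is_i$. By \eqref{pq} and the monotonicity of $W$, it is valid to replace each $q_j$ by $h(1-x_j)$. After this substitution, the difference between the two sides of \eqref{bad} is affine in each $x_j\in[0,1]$. We can therefore move the $x_j$ one at a time to $0$ or $1$ without decreasing it.

Let $m'$ of them end at $0$. These voters vote with probability $h$, and the others never vote. So $W_{m'}(p)(m-\sum_is_i)>B\sum_i(1+s_i)+m-m'$, which rearranges to \eqref{bad2}.
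\end{proof}

\subsection{Two or More Dissenters}
Our tool is a variant of Cantelli's one-sided inequality that uses integrality and counts ties with weight one half.

\begin{lemma}\label{tail}
Let $y\ge2\varepsilon\ge2/7$. Let $Z$ be an integer-valued random variable with mean $-\delta<0$ and variance $\sigma^2\le3y+(2\delta-\frac{11}4)\varepsilon$. Then
\[
P:=\PP(Z>0)+\tfrac12\PP(Z=0)\le\frac{y}{y+\delta}.
\]
\end{lemma}
\begin{proof}
Since $1/7\le\varepsilon\le y/2$,
\begin{equation}\label{var}
\sigma^2\le3y-\frac{11-8\delta}{28}\quad\text{if }\delta\le\tfrac{11}8,
\qquad
\sigma^2\le y\bigl(\delta+\tfrac{13}8\bigr)\quad\text{if }\delta\ge\tfrac{11}8 .
\end{equation}
Consider the polynomials $(z+1)(z+2)/4$, $(z+2)(z+3)/12$, and $(z+c)^2/(1+c)^2$ for $c\ge1+\sqrt2$. Each is nonnegative on the integers, at least $1/2$ at $0$, and at least $1$ on the positive integers. Taking expectations gives
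\begin{equation}\label{three}
P\le\frac{\sigma^2+(1-\delta)(2-\delta)}4,\qquad
P\le\frac{\sigma^2+(2-\delta)(3-\delta)}{12},\qquad
P\le\frac{\sigma^2+(c-\delta)^2}{(1+c)^2}.
\end{equation}

\textbf{Case I} ($y\ge3/4$ or $\delta\ge2$). Take $c=\delta+y+y/\delta$. If $y\ge3/4$, then $c\ge3/4+\sqrt3$. If $\delta\ge2$, then $c\ge\delta+\frac27(1+1/\delta)\ge17/7$. Either way $c>1+\sqrt2$. Both parts of \eqref{var} imply $\sigma^2\le y(1+\delta)^2/\delta$. Moreover,
\[
c-\delta=\frac{y(1+\delta)}\delta,\qquad 1+c=\frac{(1+\delta)(y+\delta)}\delta .
\]
The third bound in \eqref{three} now gives $P\le(y\delta+y^2)/(y+\delta)^2=y/(y+\delta)$.

\textbf{Case II} ($2/7\le y\le1/3$ and $\delta\le11/8$). By \eqref{var} and the first bound in \eqref{three}, it suffices to show that
\[
F_1(y)=4y-(y+\delta)\bigl(3y+\delta^2-\tfrac{19}7\delta+\tfrac{45}{28}\bigr)\ge0 .
\]
This function is concave in $y$, and both of its endpoint values are positive:
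\[
F_1(\tfrac27)=(\delta-\tfrac12)^2(\tfrac{10}7-\delta)+\frac{8-\delta}{98},\qquad
F_1(\tfrac13)=(\delta-\tfrac12)^2(\tfrac{29}{21}-\delta)+\frac{5-3\delta}{42}.
\]

\textbf{Case III} ($1/3\le y\le3/4$ and $\delta\le11/8$). By the second bound in \eqref{three}, it suffices to show that
\[
F_2(y)=12y-(y+\delta)\bigl(3y+\delta^2-\tfrac{33}7\delta+\tfrac{157}{28}\bigr)\ge0 .
\]
Here $F_2'(y)=\frac{179}{28}-6y+\delta(\frac{12}7-\delta)>0$, and
\[
F_2(\tfrac13)=(\delta-\tfrac45)^2(\tfrac{292}{105}-\delta)+\frac{187+565\delta}{10500}>0 .
\]

\textbf{Case IV} ($2/7\le y\le3/4$ and $11/8\le\delta\le2$). Now $(2-\delta)(3-\delta)\le\frac{13}8(2-\delta)$. By the second bound in \eqref{three}, it suffices to show that
\[
H(y)=(y+\delta)\Bigl(\delta+\frac{13}8+\frac{13(2-\delta)}{8y}\Bigr)\le12 .
\]
This function is convex in $y$. At $y=3/4$ the second factor decreases in $\delta$, so $H(\frac34)\le\frac{11}4\cdot\frac{209}{48}<12$. At $y=2/7$, the AM--GM inequality gives
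\[
H(\tfrac27)=(\delta+\tfrac27)\bigl(13-\tfrac{75}{16}\delta\bigr)\le\tfrac4{75}\bigl(13+\tfrac{75}{56}\bigr)^2<11 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key} for $k\ge2$]
Put $b=1-h$ and $\varepsilon=Bh$. Observation~\ref{obs} gives $\kappa\le1+2B$ and $B>1/5$, so
\begin{equation}\label{bh}
b\le2\varepsilon,\qquad h<5\varepsilon .
\end{equation}
Adding these shows that $\varepsilon>1/7$. Let $y_i=\varepsilon(1+s_i)$ and $y=\sum_iy_i\ge2\varepsilon$, and let $\delta=mh-\sum_ip_i$. The hypothesis says that $p_i\le y_i+hs_i$. Hence
\[
h\Bigl(m-\sum_is_i\Bigr)\le y+\delta .
\]
Our goal is $W_m(p)\,h(m-\sum_is_i)\le y$. This is immediate if $\delta\le0$. If $\delta>0$, it follows from Lemma~\ref{tail} with $Z=X-Y$, once we bound the variance
\[
\sigma^2=mhb+\sum_ip_i(1-p_i)=b\delta+\sum_ip_i(1+b-p_i).
\]

First, $(b+\frac12)^2/4\le\frac98\varepsilon$. For $\varepsilon\ge1/2$ this follows from $b\le1$. For $1/7<\varepsilon\le1/2$ it follows from $b\le2\varepsilon$ and $(\varepsilon+\frac14)^2-\frac98\varepsilon=(\varepsilon-\frac18)(\varepsilon-\frac12)\le0$. Second, $p_i\le\varepsilon+6\varepsilon s_i$ by \eqref{bh}. Therefore
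\[
p_i(1+b-p_i)=\frac{p_i}2+p_i\bigl(b+\tfrac12-p_i\bigr)
\le\frac\varepsilon2+3\varepsilon s_i+\frac98\varepsilon=3y_i-\frac{11}8\varepsilon .
\]
Summing over $k\ge2$ indices gives $\sigma^2\le2\varepsilon\delta+3y-\frac{11}4\varepsilon$, as required.
\end{proof}

\subsection{At Most One Dissenter}\label{FD}
In these cases the winning probability has an explicit formula.

\begin{proof}[Proof of Lemma~\ref{key} for $k=1$ and $m\ge2$]
Drop the index $i$ and put $b=1-h$. Then
\[
P:=W_m(p)=\tfrac12b^m+pV,\qquad\text{where } V=\tfrac12b^{m-1}(b+mh).
\]
If $b=0$, then $P=0$. Otherwise $\kappa\le1+2B$ gives $1/B\le2h/b$. Together with $p\le hB(1+s)+hs$, this yields
\begin{equation}\label{PB}
\frac PB\le hb^{m-1}+(1+s)\,hV+s\,\frac{hV}B .
\end{equation}
We must show that $(m-s)P/B\le1+s$.

\textbf{Case I} ($m=2$). We have $hb\le1/4$ and $hV=h(1-h^2)/2\le1/(3\sqrt3)<0.193$. The bounds $1/B\le2h/b$ and $1/B\le2(\sqrt2+1)$ give
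\[
\frac{hV}B\le\min\bigl\{h^2(1+h),\ (\sqrt2+1)h(1-h^2)\bigr\}\le\frac{2+\sqrt2}4<0.854,
\]
where we use the first entry for $h\le1/\sqrt2$ and the second otherwise. By \eqref{PB},
\[
(2-s)\frac PB-(1+s)\le(2-s)(0.443+1.047s)-1-s=-0.114+0.651s-1.047s^2 .
\]
This quadratic has negative discriminant, so it is negative.

\textbf{Case II} ($m\ge3$). For $j\in\{2,3\}$,
\[
\max_{0\le h\le1}(mh)^jb^{m+1-j}=\frac{(jm)^j(m+1-j)^{m+1-j}}{(m+1)^{m+1}} .
\]
The logarithmic derivative of the right side in $m$ is $\frac jm-\ln\frac{m+1}{m+1-j}$. It is negative because $\ln\frac{m+1}{m+1-j}>\frac{2j}{2m+2-j}\ge\frac jm$. Evaluating at $m=3$ gives $(mh)^2b^{m-1}\le\frac9{16}$ and $(mh)^3b^{m-2}\le\frac{729}{256}$. We also have $mhb^m\le1/e$ and $mhb^{m-1}\le(1-1/m)^{m-1}\le4/9$. Consequently,
\[
mhV\le\frac12\Bigl(\frac1e+\frac9{16}\Bigr)<0.4652,\qquad
\frac{m^2hV}B\le(mh)^2b^{m-1}+(mh)^3b^{m-2}<3.42 .
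\]
Put $\tau=s/m$. By \eqref{PB},
\[
(m-s)\frac PB-(1+s)\le(1-\tau)(0.91+0.47s+3.42\tau)-1-s .
\]
For fixed $\tau$ the right side decreases in $s$, and $s\ge3\tau$. So it is at most $-0.09+0.92\tau-4.83\tau^2$, which again has negative discriminant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{unan}]
Order the intensities as $t_1\ge t_2\ge\dots\ge t_n>0$. Put $c_j=1-t_j$ and $\Pi=\prod_jc_j$. Candidate $\ell$ wins with probability at most $\Pi/2$, so we may assume that $c_1>0$. We have $\cost(\ell)-\cost(r)=\sum_ju_jt_j$ and $\cost(r)=\frac12\sum_ju_jc_j$. It therefore suffices to show that
\[
T:=\sum_ju_j(3t_j\Pi-c_j)\le0 .
\]
For $j\ge2$ we have $3t_j\Pi\le3t_jc_1c_j\le3t_1c_1c_j\le c_j$, so the $j$th term is nonpositive. Using $u_2\ge1$, we get
\[
T\le u_1c_1(3t_1c_2-1)+c_2(3t_2c_1-1),
\]
and the second summand is nonpositive. If the first is too, we are done. Otherwise $u_1\le1/t_1$ gives
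\[
T\le c_1c_2\Bigl(3(2-c_2)-\frac1{t_1c_2}-\frac1{c_1}\Bigr).
\]
This is nonpositive, because
\[
\frac1{t_1c_2}+\frac1{c_1}\ge\frac2{\sqrt{t_1c_1c_2}}\ge\frac4{\sqrt{c_2}}\ge6-2c_2 .\qedhere
\]
\end{proof}

\section{General Metric}\label{GM}

It remains to derive \eqref{bad} from an election in an arbitrary metric space. The only property of the metric that we need is \eqref{tri}.

\begin{proof}[Proof of Lemma~\ref{reduce}]
Let $P$ be the probability that $\ell$ wins $\xi$. The assumption $\bar D_f(\xi)>D$ means that $P\,(\cost(\ell)-\cost(r))>2B\cost(r)$. Index the dissenters by $i$ and the other voters by $j$, and put $x_j=B(1-t_j)/t_j$. Substituting the distances, we obtain
\[
\sum_ju_jt_j\,(P-x_j)>\sum_iu_i\bigl(Ps_i+B(1+s_i)\bigr).
\]
The right side is nonnegative, so $x_j<P$ for some $j$. Keep only the voters $j$ with $x_j<P$, and number them $1,\dots,m$. This does not decrease the left side. Since $u_jt_j\le1$ and $u_i\ge1$,
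\[
P\Bigl(m-\sum_is_i\Bigr)>B\sum_i(1+s_i)+\sum_{j=1}^mx_j .
\]
In particular $m>\sum_is_i$. The discarded voters all support $r$, so $W(p;q)\ge P$ for the voters that remain. Inequality \eqref{bad} follows.
\end{proof}

\section{Future Directions}

Theorem~\ref{main} determines the worst expected distortion of two-candidate majority elections for every participation function. We leave two questions open.
\begin{itemize}
\item For $\beta\in[0,1]$, the worst expected distortion with exactly $n\ge2$ voters is at most $D^*_\beta$ and converges to $D^*_\beta$. We have not determined its value for each $n$, or the rate of convergence.
\item With more than two candidates, a rule such as Copeland combines many random pairwise contests. Does its large-election bound also hold without error beyond a finite size, and how does that size depend on the number of candidates?
\end{itemize}

\begin{thebibliography}{9}
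\bibitem{aaz} B.~Abramowitz, E.~Anshelevich and W.~Zhu. Awareness of voter passion greatly improves the distortion of metric social choice. In \emph{WINE}, 2019. arXiv:1906.10562.
\bibitem{abp} E.~Anshelevich, O.~Bhardwaj and J.~Postl. Approximating optimal social choice under metric preferences. In \emph{AAAI}, 2015.
\bibitem{cp} I.~Caragiannis and A.~D.~Procaccia. Voting almost maximizes social welfare despite limited communication. \emph{Artificial Intelligence}, 175:1655--1671, 2011.
\bibitem{gls} M.~Ghodsi, M.~Latifian and M.~Seddighin. On the distortion value of elections with abstention. arXiv:1812.09851. Versions appeared in \emph{AAAI}, 2019, and \emph{Journal of Artificial Intelligence Research}, 70:567--595, 2021. Theorem numbers refer to the arXiv version.
\bibitem{gs} M.~Goyal and S.~Sarmasarkar. Metric distortion under probabilistic voting. arXiv:2405.14223.
\bibitem{kir} G.~Kirchg\"assner. Abstention because of indifference and alienation, and its consequences for party competition: a simple psychological model. Discussion paper, University of St.~Gallen, 2003.
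\bibitem{pr} A.~D.~Procaccia and J.~S.~Rosenschein. The distortion of cardinal preferences in voting. In \emph{Cooperative Information Agents}, 2006.
\end{thebibliography}

\end{document}
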